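\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}

\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\TW}{TW}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Tschirnhaus-Weierstrass curves over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schicho and Sevilla gave a normal form for pointed curves in characteristic zero in which all isomorphisms are scalings of the variables. We construct a normal form for pointed curves of positive genus over every field. It is unique up to scaling, and each isomorphism between normal forms is a scaling composed with a wild automorphism. Thus the isomorphisms are scalings whenever the characteristic does not divide the order of the automorphism group, and this condition is necessary. The form is computed with a number of field operations polynomial in the genus, without factoring polynomials.
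\end{abstract}

\maketitle

\section{Introduction}

Outside characteristics 2 and 3, an elliptic curve has an equation
\[y^2=x^3+ax+b,\]
and the only changes of coordinates between two such equations are the scalings $(x,y)\mapsto(\lambda^2x,\lambda^3y)$. Schicho and Sevilla \cite{SS} found the analogue in higher genus. They embed a pointed curve by functions whose pole orders generate its pole semigroup, and they make certain coefficients vanish by Tschirnhaus transformations. Their main theorem \cite[Theorem 4.12]{SS} says that, over an algebraically closed field of characteristic zero, all isomorphisms between the resulting \emph{Tschirnhaus-Weierstrass curves} are scalings.

The purpose of this paper is to remove the hypothesis on the field. Let $(C,P)$ be a smooth pointed curve of genus $g\geq1$ over any field $k$, of characteristic $p\geq0$. Call an automorphism \emph{wild} if it fixes $P$ and acts trivially on the tangent line at $P$. The wild automorphisms over $\kb$ form a finite $p$-group $G$, trivial if $p=0$. We attach to $(C,P)$ an affine curve over $k$, well defined up to scaling, with the following properties.
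\begin{enumerate}
\item It is isomorphic to $C\setminus P$ over a separable extension of degree at most $|G|$, and its formation commutes with field extensions (Theorem \ref{TH: existence}).
\item Every isomorphism between two such curves is, in a unique way, a wild automorphism followed by a scaling (Theorem \ref{TH: main}). So two of them are isomorphic if and only if they differ by a scaling, and all isomorphisms are scalings if $G=1$.
\item It can be computed from any Weierstrass model with $g^{O(1)}$ operations in $k$, uniformly in $k$ and $p$ (Theorem \ref{TH: complexity}).
\end{enumerate}
Item (2) is optimal, since a nontrivial wild automorphism is not a scaling in any embedding. The method of \cite{SS} can be made to work exactly when $p$ does not divide a certain integer attached to the semigroup (Proposition \ref{PROP: crit}). For the remaining primes a different construction is needed: even on curves with $G=1$, there is in general no normal form that depends regularly on the curve (Example \ref{EX: no regular}). We keep the name of the form, although our conditions differ from those of \cite{SS}.

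The motivation in \cite{SS} was the algorithm of Hess \cite{hess04}, which finds the isomorphisms between two curves by matching their Weierstrass points. That algorithm works in every characteristic, but the simplification in \cite{SS} does not apply over finite fields. Ours does, and it yields a deterministic isomorphism test, polynomial in $g$ and $\log q$, for curves over $\F_q$ given by Weierstrass models. We do not know an earlier proof of such a bound. See \cite{SuV} for an approach to certifying non-isomorphism by $L$-functions.

Descriptions of pointed curves by coefficients modulo scaling go back to Pinkham \cite{Pi}. Polishchuk \cite{Po} obtains canonical coordinates on curves with a nonspecial divisor after inverting suitable primes. At the excluded primes, normal forms are known for special families, such as elliptic curves \cite[Appendix A]{Si} and Artin-Schreier curves \cite{DGLMS}. Our construction borrows three ideas. Normalising coordinates at a variable point in order to obtain invariants is the method of moving frames \cite{FO}, and Theorem \ref{TH: invariants} is an analogue of the theorem on signatures of complex plane curves in \cite{KRV}. The vanishing orders at the generic point are used as in \cite{StV}. Removing one additive parameter at a time is the idea of Rosenlicht's cross-section theorem \cite{Ro}, which gives sections of the quotient by a connected solvable group over some dense open set.

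As a by-product, we obtain explicit generators of the smallest field of definition of a pointed curve (Corollary \ref{COR: moduli}). Descent of pointed curves to their field of moduli is known: it is due to D\`ebes and Emsalem \cite{DE} in the tame case and to Sijsling and Voight \cite{SiV} in general.

Section \ref{SEC: motivation} shows by examples what changes in positive characteristic. Section \ref{SEC: W} treats Weierstrass curves and their invariants. Section \ref{SEC: TW} defines the normal form and proves the main theorem, and Section \ref{SEC: comp} deals with its computation.

\section{Motivation and example}\label{SEC: motivation}

In this section $k$ is algebraically closed.

\begin{example}\label{EX: char 3}
For $p=3$, an elliptic curve can be written as
\begin{equation}\label{EQ: char 3}
y^2=x^3+\alpha x^2+\beta x+\gamma .
\end{equation}
The substitution $x\leftarrow x+c$ leaves $\alpha$ alone, adds $2\alpha c$ to $\beta$, and adds $c^3+\alpha c^2+\beta c$ to $\gamma$. If $\alpha\neq0$, exactly one value of $c$ removes $\beta$, and only scalings remain. If $\alpha=0$, then $\beta\neq0$, and three values of $c$ remove $\gamma$. All three lead to the same curve $y^2=x^3+\beta x$, and they differ by its wild automorphisms.
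\end{example}

So the coefficient to be removed depends on the curve, and the equation to be solved is additive instead of linear. Case distinctions remain necessary even if we discard the curves with wild automorphisms.

\begin{example}\label{EX: no regular}
Let $p\geq5$, and let $U$ be the variety of monic squarefree polynomials $q$ of degree $p$. The curve $y^2=q(x)$, pointed at infinity, has a nontrivial wild automorphism exactly when $q(x+b)=q(x)$ for some $b\neq0$. This happens on the closed subset $U'$ of the polynomials $x^p+\beta x+\gamma$, which has codimension $p-2\geq2$.

A normal form on $U\setminus U'$ must select a coordinate $x-c(q)$, in such a way that $c(q(x+b))=c(q)-b$ for all $b$. If $c$ were a regular function, it would extend to the smooth variety $U$, and the identity would persist there. Taking $q=x^p-x$ and $b=1$ gives a contradiction.
\end{example}

We will let the curve itself produce the conditions. A second point on the curve determines a system of coordinates. When that point is generic, the coefficients of the resulting equations are functions on the curve, and they generate the field of $G$-invariants. The conditions will be stated in terms of this field.

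\section{Weierstrass curves}\label{SEC: W}

From now on $k$ is arbitrary. A \emph{pointed curve} is a smooth, projective, geometrically connected curve $C$ of genus $g\geq1$, together with a point $P\in C(k)$. We write $F=k(C)$ and $R=\bigcup_n\mL(nP)$, and $R_K=R\otimes_kK$ for a field $K\supset k$. The \emph{degree} of a nonzero element of $R_K$ is its pole order at $P$. The degrees form a semigroup $\Gamma$, independent of $K$, which omits exactly $g$ positive integers, all less than $2g$. Its minimal generators $d_1<\dots<d_r$ satisfy $2\leq r\leq d_1\leq g+1$ and $d_r\leq3g$.

Give the variable $X_i$ degree $d_i$. For $e\in\Gamma$, let $n_e$ be the lexicographically largest monomial of degree $e$. Then $n_{e+d_1}=X_1n_e$, and for $e<d_i$ the monomial $n_e$ involves only $X_1,\dots,X_{i-1}$. Put $\Gamma_0=\{e\in\Gamma:e-d_1\notin\Gamma\}$.

\begin{definition}
An \emph{orientation} of $(C,P)$ is a nonzero tangent vector $v$ at $P$. A function of degree $e$ is \emph{monic} if its expansion begins with $t^{-e}$, where $t$ is a local parameter with $dt(v)=1$. A \emph{frame} of $(C,P,v)$ over $K$ is a tuple $f=(f_1,\dots,f_r)$ of monic elements of $R_K$ of degrees $d_1,\dots,d_r$.
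\end{definition}

\begin{lemma}\label{LEM: frames}
Let $f$ be a frame over $K$.
\begin{enumerate}
\item[(i)] The $n_e(f)$, $e\in\Gamma$, are a basis of $R_K$. Hence $f$ maps $C_K\setminus P$ isomorphically onto a closed curve $W(f)\subset\mathbb{A}^r_K$.
\item[(ii)] There are unique $a_{i,e,e'}\in K$ such that $W(f)$ satisfies the relations
\begin{equation}\label{EQ: relations}
X_in_e=n_{e+d_i}+\sum_{e'\in\Gamma,\ e'<e+d_i}a_{i,e,e'}\,n_{e'}\qquad(2\leq i\leq r,\ e\in\Gamma_0).
\end{equation}
These relations generate its ideal.
\item[(iii)] If the $a_{i,e,e'}$ lie in a subfield $K_0$ of $K$, then $W(f)$ is the base extension of the image of a frame on an oriented curve over $K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is one monic function $n_e(f)$ in each degree, which gives (i) and the relations. Modulo the relations, the span of the $n_e$ contains 1 and is stable under multiplication by every variable. So it is the whole quotient ring, which therefore maps isomorphically to $R_K$.

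For (iii), filter by degree the $K_0$-algebra defined by \eqref{EQ: relations}, and take $\Proj$ of its Rees algebra. Over $K$ this scheme becomes $\Proj\bigoplus_n\mL(nP)_K=C_K$, and its locus at infinity becomes the reduced point $P$. So it is a pointed curve over $K_0$. A quotient of monomials of degree $-1$ is a local parameter at infinity and defines the orientation.
\end{proof}

\begin{definition}
A \emph{W-curve} is a curve of the form $W(f)$; these are the normalised W-curves of \cite{SS}. Its \emph{structure constants} $a_1(f),\dots,a_N(f)$ are the $a_{i,e,e'}$, ordered by increasing $i$, then increasing $e$, then decreasing $e'$. If $a_j=a_{i,e,e'}$, its \emph{weight} is $w_j=e+d_i-e'$. A \emph{scaling} is a map
\[\rho_\lambda:(X_1,\dots,X_r)\mapsto(\lambda^{d_1}X_1,\dots,\lambda^{d_r}X_r),\qquad\lambda\neq0.\]
\end{definition}

If $f$ is a frame for $v$, then $\rho_\lambda f$ is a frame for $\lambda v$, and $a_j(\rho_\lambda f)=\lambda^{w_j}a_j(f)$. Since the $d_i$ have greatest common divisor 1, a W-curve has exactly one orientation for which its coordinates are monic. Its structure constants are not all zero, because the monomial curve is rational.

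\begin{remark}\label{REM: facts}
We use the following standard facts.
\begin{enumerate}
\item[(i)] The automorphism scheme of $(C,P)$ is finite over $k$ (\cite[Theorem 1.11]{DM}, \cite[III.10]{Si}). So it has the same points over all algebraically closed extensions of $\kb$.
\item[(ii)] The group $G$ of wild automorphisms over $\kb$ is trivial if $p=0$. Otherwise it is the Sylow $p$-subgroup of the automorphism group of $(C_{\kb},P)$ \cite[IV.2]{Se}.
\item[(iii)] The field $F$ is a regular extension of $k$. Hence, for $k\subset E\subset F$, minimal polynomials over $E$ of elements of $F$ are unchanged by extension of the constants.
\end{enumerate}
By (i) and Lemma \ref{LEM: frames}, over any algebraically closed field $G$ acts freely on the frames, and two frames have the same structure constants if and only if they lie in the same orbit.
\end{remark}

We now construct a distinguished frame over $F$. In $R_F=R\otimes_kF$, the second factor is the field of scalars. The multiplication map $R_F\to F$ defines the generic point $\eta\in C(F)$.

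Let $x\in R$ be monic of degree $d_1$; it is unique up to an additive constant. We have $dx\neq0$, for otherwise $p>0$ and $x$ has a $p$-th root in $R_{\kb}$, of degree $d_1/p$. Hence
\[s=x\otimes1-1\otimes x\]
is a local parameter at $\eta$, independent of the choice of $x$. Expansion at $\eta$ embeds $R_F$ in $F[[s]]$. Let $E_i$ be the set of orders at $\eta$ of the nonzero elements of $\mL((d_i-1)P)\otimes F$. Taking the coefficients of the $s^n$ with $n\in E_i$ maps this space isomorphically onto $F^{E_i}$. This justifies the next definition.

\begin{definition}
The \emph{generic frame} $\phi$ is the unique frame over $F$ such that, for all $i$ and all $n\in E_i$, the coefficient of $s^n$ in $\phi_i$ is zero. We put
\[u_j=a_j(\phi)\in F,\qquad F_0=k(u_1,\dots,u_N).\]
\end{definition}

Note that $\phi_1=s$, and that every $\phi_i$ vanishes at $\eta$ because $0\in E_i$. The construction commutes with extensions and automorphisms of the constant field, and with isomorphisms of oriented curves. Replacing $v$ by $\lambda v$ replaces $s$ by $\lambda^{d_1}s$ and $\phi$ by $\rho_\lambda\phi$.

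\begin{theorem}\label{TH: invariants}
The extension $F/F_0$ is separable of degree $|G|$. If $k=\kb$, then $F_0=F^G$.
\end{theorem}

\begin{proof}
By Remark \ref{REM: facts}(iii) we may assume $k=\kb$. For $\sigma\in G$, the map $\sigma\otimes\sigma$ fixes $\phi$. Applying it to the relations \eqref{EQ: relations} of $\phi$ gives $\sigma u_j=u_j$. So $F_0\subset F^G$.

\emph{Separability.} Let $\partial=d/dx$. It suffices to show that $\partial u_j\neq0$ for some $j$, since $F/k(u_j)$ is then finite and separable. Suppose the contrary. Applying the derivation $1\otimes\partial$ of $R_F$ to any of the relations $\Phi(\phi)=0$ in \eqref{EQ: relations} gives
\[\sum_i\frac{\partial\Phi}{\partial X_i}(\phi)\cdot(1\otimes\partial)\phi_i=0 .\]
These relations generate the ideal. So there is an $F$-linear derivation $\theta$ of $R_F$ with $\theta\phi_i=(1\otimes\partial)\phi_i$ for all $i$. It is nonzero, as $\theta\phi_1=-1$. Since $\phi_i$ is monic, $\theta\phi_i\in\mL((d_i-1)P)\otimes F$.

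Choose $i$ such that $d_i\neq0$ in $k$, and let $t$ be a local parameter at $P$. Then $d\phi_i/dt$ has a pole of order $d_i+1$, so $\theta t$ vanishes at $P$. Thus $\theta$ is a nonzero regular vector field on $C_F$ with a zero. This is impossible, because the tangent bundle has degree $2-2g\leq0$.

\emph{Degree.} Let $\Omega$ be an algebraic closure of $F$. For each $F_0$-embedding $\iota:F\to\Omega$, the frame $(1\otimes\iota)\phi$ over $\Omega$ has structure constants $u_1,\dots,u_N$. So all these frames lie in one $G$-orbit. The frame determines $\iota$, since the point of $C(\Omega)$ given by $\iota$ is the only common zero of its components. Therefore $[F:F_0]\leq|G|$, and $F_0=F^G$ follows.
\end{proof}

\section{Tschirnhaus-Weierstrass curves}\label{SEC: TW}

We first determine the reach of the conditions used in \cite{SS}. A condition of \emph{level} $\kappa\geq1$ is given by two monomials $m_1,m_2$ of a common degree $d$, with $d-\kappa\in\Gamma$. It requires that $m_1(f)-m_2(f)$ have coefficient zero at $n_{d-\kappa}(f)$. Let $I_\kappa=\{i:d_i-\kappa\in\Gamma\}$. For a set $Crit$ of conditions, the matrix $M_\kappa$ has one row for each condition of level $\kappa$, formed by the exponents in $m_1/m_2$ of the $X_i$ with $i\in I_\kappa$. The set is \emph{good} if all the $M_\kappa$ are square and invertible over $k$.

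By minimality of the generators, $1\notin I_\kappa$ for $\kappa\neq d_1$, and $I_{d_1}=\{1\}$. So we can define
\[\delta_\kappa=\gcd\{d_i:i\notin I_\kappa\},\qquad\Delta=\delta_1\delta_2\cdots\delta_{d_r}.\]

\begin{proposition}\label{PROP: crit}
A good $Crit$ exists if and only if $\Delta\neq0$ in $k$. In that case every oriented curve with semigroup $\Gamma$ has exactly one frame satisfying $Crit$. A prime dividing $\Delta$ is at most $g+1$ or is equal to $2g+1$.
\end{proposition}

\begin{proof}
Multiplying $m_1$ and $m_2$ by a common monomial, we can always arrange that $d-\kappa\in\Gamma$. So the possible rows of $M_\kappa$ are the projections to $\Z^{I_\kappa}$ of the vectors $b\in\Z^r$ with $\sum b_id_i=0$. They form the kernel of the surjection
\[\Z^{I_\kappa}\to\Z/\delta_\kappa\Z,\qquad b\mapsto\textstyle\sum_{i\in I_\kappa}b_id_i .\]
Hence $\delta_\kappa$ divides the determinant of every square $M_\kappa$, and a basis of the kernel gives determinant $\pm\delta_\kappa$. This proves the first claim.

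The second is the argument of \cite[Theorem 4.6]{SS}. Add $c_in_{d_i-\kappa}(f)$ to $f_i$ for $i\in I_\kappa$, and add any terms of degree less than $d_i-\kappa$ to each $f_i$. This preserves the coefficients occurring in conditions of level less than $\kappa$, and adds $M_\kappa c$ to those of level $\kappa$. Induction on $\kappa$ gives existence and uniqueness.

Let a prime $l$ divide $\delta_\kappa$. If $\kappa\neq d_1$, it divides $d_1\leq g+1$. If $\kappa=d_1$, it divides $d_2,\dots,d_r$, so $\Gamma\subset\langle l,d_1\rangle$ and $g\geq(l-1)(d_1-1)/2$. For $d_1\geq3$ this gives $l\leq g+1$. For $d_1=2$, the prime $l$ divides $d_2=2g+1$, so $l=2g+1$ or $l\leq(2g+1)/3$.
\end{proof}

The conditions that follow work for all primes. They rest on a notion of constant term for functions on $C$.

\begin{definition}
Let $z_1,\dots,z_m\in F$, not all constant, and let $z$ be the first nonconstant one. The \emph{constant term} $\ell:k(z_1,\dots,z_m)\to k$ attached to this sequence is defined in steps. On $k(z)$, it is the constant coefficient of the polynomial part of a rational function of $z$. If it is defined on $E$, and the next member $y$ of the sequence has degree $n$ over $E$, then
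\[\ell(b_0+b_1y+\dots+b_{n-1}y^{n-1})=\ell(b_0)\qquad(b_0,\dots,b_{n-1}\in E).\]
\end{definition}

The map $\ell$ is $k$-linear, and $\ell(1)=1$. It does not change when the $z_j$ are multiplied by nonzero constants. It commutes with isomorphisms of function fields and, by Remark \ref{REM: facts}(iii), with extension of the constants.

\begin{definition}\label{DEF: TW}
The \emph{offsets} of a frame $f$ over $k$ are the functions $h_{i,e}(f)\in F$ defined by
\begin{equation}\label{EQ: offsets}
\phi_i=f_i\otimes1+\sum_{e\in\Gamma,\ e<d_i}n_e(f)\otimes h_{i,e}(f).
\end{equation}
List them as $h_1,\dots,h_M$, in lexicographic order of $(i,e)$, and put $F_j=F_0(h_1,\dots,h_j)$. Let $\mu_j$ be the minimal polynomial of $h_j$ over $F_{j-1}$, and set
\[\cond_j(f)=\ell(\mu_j(0))\in k,\]
where $\ell$ is attached to the sequence $u_1,\dots,u_N,h_1,\dots,h_{j-1}$. The frame is \emph{Tschirnhaus} if $\cond_j(f)=0$ for all $j$. A \emph{TW-curve} is a W-curve whose coordinates form a Tschirnhaus frame.
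\end{definition}

For frames over an extension of $k$, we apply the definition over that extension.

\begin{remark}\label{REM: natural}
No choices enter this definition. So being Tschirnhaus is invariant under extensions and automorphisms of the constant field, and under isomorphisms of oriented curves. It is also invariant under passing from $(v,f)$ to $(\lambda v,\rho_\lambda f)$. Indeed, this multiplies $u_j$ by $\lambda^{w_j}$ and $h_{i,e}$ by $\lambda^{d_i-e}$, leaves $\ell$ unchanged, and so multiplies each $\cond_j$ by a power of $\lambda$.
\end{remark}

Write $f\sim_jf'$ if two frames have the same first $j$ offsets. In that case they have the same $\cond_1,\dots,\cond_j$.

\begin{lemma}\label{LEM: offsets}
Let $f,f'$ be frames over $k$, and let $j$ correspond to $(i,e)$.
\begin{enumerate}
\item[(i)] If $f'$ arises from $f$ by adding $c\,n_e(f)$ to $f_i$, with $c\in k$, then $f\sim_{j-1}f'$ and $h_j(f')=h_j(f)-c$.
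\item[(ii)] If $f\sim_{j-1}f'$, then $h_j(f)-h_j(f')\in k$. If $f\sim_Mf'$, then $f=f'$.
\item[(iii)] If $k=\kb$ and $\sigma\in G$, then $h_j(\sigma f)=\sigma h_j(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The monomials in the sum in \eqref{EQ: offsets} involve only $f_1,\dots,f_{i-1}$. This gives (i). It also shows, by induction on $i$, that the offsets with first index at most $i$ determine $f_1,\dots,f_i$. In particular $f\sim_Mf'$ implies $f=f'$. If $f\sim_{j-1}f'$, the two frames have the same first $i-1$ components. Write $f_i'-f_i=\sum c_{e'}n_{e'}(f)$ with $c_{e'}\in k$. Then $h_j(f)-h_j(f')=c_e$, proving (ii). For (iii), apply $\sigma\otimes\sigma$ to \eqref{EQ: offsets}.
\end{proof}

\begin{lemma}\label{LEM: additive}
Let $f$ be a frame over $k$.
\begin{enumerate}
\item[(i)] We have $\mu_j(X)=A_j(X)+\mu_j(0)$, where $A_j\in k[X]$ is additive and separable. If $k=\kb$, the roots of $A_j$ are the differences $\sigma h_j-h_j$, where $\sigma\in G$ fixes $h_1,\dots,h_{j-1}$.
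\item[(ii)] The product of the degrees of $A_1,\dots,A_M$ is $|G|$.
\item[(iii)] If $f\sim_{j-1}f'$ and $h_j(f')=h_j(f)-c$, then $f'$ has the same polynomial $A_j$, and
\[\cond_j(f')=\cond_j(f)+A_j(c).\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii) we may assume $k=\kb$, since minimal polynomials are unaffected and $F\cap\kb=k$. By Theorem \ref{TH: invariants}, the extension $F/F_{j-1}$ is Galois, and its group $H$ consists of the $\sigma\in G$ fixing $h_1,\dots,h_{j-1}$. For $\sigma\in H$, Lemma \ref{LEM: offsets} gives $\sigma f\sim_{j-1}f$, and then $\sigma h_j-h_j\in k$. So $\sigma\mapsto\sigma h_j-h_j$ is a homomorphism from $H$ onto a finite subgroup $V$ of $k$. The polynomial $A_j(X)=\prod_{c\in V}(X-c)$ is separable and additive, and
\[\mu_j(X)=\prod_{c\in V}(X-h_j-c)=A_j(X)-A_j(h_j).\]
This proves (i). If $\sigma\in G$ fixes all the offsets, then $\sigma f=f$, so $\sigma=1$. Thus $F_M=F$, which gives (ii).

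In (iii), both frames have the same $F_{j-1}$ and the same $\ell$ on it. The minimal polynomial of $h_j-c$ is $\mu_j(X+c)=A_j(X)+A_j(c)+\mu_j(0)$. Apply $\ell$ to its value at 0.
\end{proof}

\begin{theorem}\label{TH: existence}
An oriented curve $(C,P,v)$ over $k$ has a Tschirnhaus frame over a separable extension of degree at most $|G|$. Its Tschirnhaus frames over $\kb$ form a single $G$-orbit. Their common image is a TW-curve $\TW(C,P,v)$ defined over $k$. It depends only on the isomorphism class of $(C,P,v)$ over $\kb$, commutes with field extensions, and satisfies
\[\TW(C,P,\lambda v)=\rho_\lambda\TW(C,P,v).\]
\end{theorem}

\begin{proof}
\emph{Existence.} Start from any frame over $k$. Suppose that we have reached a frame $f$ for which $\cond_1,\dots,\cond_{j-1}$ vanish. Adjoin a root $c$ of the separable polynomial $A_j(X)+\cond_j(f)$, and make the change of Lemma \ref{LEM: offsets}(i). The earlier conditions are preserved, and $\cond_j$ becomes zero by Lemma \ref{LEM: additive}(iii). After $M$ steps the frame is Tschirnhaus. The polynomials $A_j$ used on the way are those of the final frame, so the degree of the extension is at most $|G|$ by Lemma \ref{LEM: additive}(ii).

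\emph{Uniqueness.} The group $G$ permutes the Tschirnhaus frames over $\kb$, by Remark \ref{REM: natural}. Let $f,f'$ be two of them, with $f\sim_{j-1}f'$. Then $h_j(f')=h_j(f)-c$ for a constant $c$. Both frames have $\cond_j=0$, so $A_j(c)=0$. By Lemma \ref{LEM: additive}(i), some $\sigma\in G$ fixes $h_1(f),\dots,h_{j-1}(f)$ and sends $h_j(f)$ to $h_j(f)-c$. Then $\sigma f\sim_jf'$. By induction on $j$, any Tschirnhaus frame can be carried to any other by an element of $G$.

\emph{Rationality.} Take a Tschirnhaus frame $f$ over the separable closure of $k$. Its Galois conjugates are Tschirnhaus, so they have the same structure constants as $f$. Hence these constants lie in $k$, and Lemma \ref{LEM: frames}(iii) applies. The remaining claims follow from uniqueness and Remark \ref{REM: natural}.
\end{proof}

\begin{example}
Let us apply the construction to the frame $(x,y)$ on the curve \eqref{EQ: char 3}, in characteristic 3. Put $y'=dy/dx=(\alpha x-\beta)/y$. Then $\phi_1=s$ and $\phi_2=y\otimes1-1\otimes y-(1\otimes y')s$. Regarding $y$ and $y'$ as scalars, we find
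\[\phi_2^2=s^3+y's\phi_2+(\alpha-y'^2)s^2+y\phi_2 .\]
Apart from zeros, the $u_j$ are $y'$, $\alpha-y'^2$ and $y$. The offsets are $-x$, $xy'-y$ and $-y'$.
\begin{itemize}
\item If $\alpha\neq0$, then $x=(\beta+y'y)/\alpha$. So $F_0=F$, with basis $1,y,y^2$ over $k(y')$. Here $\mu_1=X+x$ and $\cond_1=\beta/\alpha$.
\item If $\alpha=0$, then $y=-\beta/y'$ and $F_0=k(y')$. Here $\mu_1=X^3+\beta X+y^2-\gamma$ and $\cond_1=-\gamma$.
\end{itemize}
In both cases $F_1=F$. The involution $y\mapsto-y$ preserves $\ell$ and changes the sign of the other two offsets, so $\cond_2=\cond_3=0$. We recover the two normal forms of Example \ref{EX: char 3}.
\end{example}

\begin{remark}
If $G=1$, the normal form is isomorphic to $C\setminus P$ over $k$. In general an extension is unavoidable for a form that depends only on the geometric isomorphism class. The oriented curves $y^2=x^3-x$ and $y^2=x^3-x+1$ become isomorphic over $\overline{\F}_3$, but they have 4 and 7 points over $\F_3$.
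\end{remark}

We come to the main theorem. An isomorphism of W-curves is the same as an isomorphism of their pointed completions, so its existence forces the semigroups to agree.

\begin{theorem}\label{TH: main}
Let $W_1,W_2$ be TW-curves over any field $k$, and let $\psi:W_1\to W_2$ be an isomorphism over $k$. Then
\[\psi=\rho_\lambda\circ\sigma\]
for a unique $\lambda\in k^*$ and a unique wild automorphism $\sigma$ of $W_1$, and $\rho_\lambda(W_1)=W_2$. In particular:
\begin{enumerate}
\item[(i)] two TW-curves are isomorphic if and only if they differ by a scaling;
\item[(ii)] if $p=0$, or $p$ does not divide the number of automorphisms of $W_1$ over $\kb$, then every isomorphism $W_1\to W_2$ is a scaling.
\end{enumerate}
If the hypothesis of (ii) fails, then $W_1$ has an automorphism over $\kb$ that is not induced by a diagonal linear map in any affine embedding.
\end{theorem}

\begin{proof}
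Let $v_1,v_2$ be the orientations, and define $\lambda$ by $d\psi(\lambda v_1)=v_2$. Any factorisation as stated must use this $\lambda$. By Remark \ref{REM: natural}, the components of $\psi$ are a Tschirnhaus frame of $W_1$ for $\lambda v_1$. So the components of $\sigma=\rho_\lambda^{-1}\circ\psi$ are a Tschirnhaus frame for $v_1$. The coordinates of $W_1$ are another one. By Theorem \ref{TH: existence}, the two frames have the same image, and $\sigma$ is a wild automorphism of $W_1$. This gives the factorisation and (i), and (ii) follows from Remark \ref{REM: facts}(ii).

If the hypothesis of (ii) fails, there is an automorphism of order $p$. All its eigenvalues on functions equal 1, so its eigenfunctions do not generate the coordinate ring.
\end{proof}

\begin{corollary}\label{COR: moduli}
Let $(C,P)$ be a pointed curve over an algebraically closed field. Consider the nonzero structure constants $a_j$ of $\TW(C,P,v)$, and let $k_0$ be the subfield generated by the products $\prod a_j^{m_j}$ with $m_j\in\Z$ and $\sum m_jw_j=0$. Then $(C,P)$ has a model over a subfield $k$ if and only if $k\supset k_0$.
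\end{corollary}

\begin{proof}
The products do not depend on $v$. Given a model over $k$, choose $v$ over $k$; then the $a_j$ lie in $k$ by Theorem \ref{TH: existence}. Conversely, let $w$ be the greatest common divisor of their weights, and let $b=\prod a_j^{m_j}$ with $\sum m_jw_j=w$. Rescale $v$ so that $b=1$. Then $a_j=a_jb^{-w_j/w}\in k_0$, and Lemma \ref{LEM: frames}(iii) gives a model over $k_0$.
\end{proof}

\section{Computational aspects}\label{SEC: comp}

A curve is given by $\Gamma$ and the $N=O(g^3)$ structure constants of some frame $f$. For a plane curve with a rational place, these data are obtained by computing Riemann-Roch spaces \cite{hess02}; we do not count that step. An \emph{operation} is an arithmetic operation or a zero test in $k$. \emph{Polynomial} means bounded by a polynomial in $g$ that does not depend on $k$. We make no attempt to optimise the exponents.

Elements of $R$ are stored in the basis $n_e(f)$ and multiplied by means of \eqref{EQ: relations}. Elements of $F$ are stored as fractions. The \emph{height} of a function is the degree of its divisor of poles. By Riemann-Roch, a function of height at most $B$ is a quotient of two elements of $\mL((B+g)P)$. Such a fraction is found from any other by solving a linear system over $k$. So polynomially many arithmetic steps in $F$ have polynomial cost, provided all intermediate heights are polynomial.

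\begin{lemma}\label{LEM: basic}
For polynomially many input functions of polynomial height, each of the following tasks has polynomial cost, and its results have polynomial height:
\begin{enumerate}
\item[(i)] Gaussian elimination over $F$;
\item[(ii)] computing the expansion of $y\otimes1$ in $F[[s]]$ to polynomial order;
\item[(iii)] given a nonconstant $z$, and $y_1,\dots,y_n$ linearly independent over $k(z)$, expressing $y_0$ as a $k(z)$-linear combination of them, if possible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The intermediate entries are quotients of minors. The height of a minor is at most the sum of the heights of its entries.

(ii) Find the irreducible equation $\Phi(x,y)=0$ by linear algebra over $k$. As $F/k(x)$ is separable, $\delta=\Phi_Y(x,y)$ is nonzero. Put $s=\delta^2S$ and write the expansion as $y+\delta Z$. Dividing $\Phi(x+\delta^2S,y+\delta Z)=0$ by $\delta^2$, we get
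\[Z=\sum_{2i+j\geq2}b_{ij}S^iZ^j,\]
where the $b_{ij}$ are polynomials in $x,y$ of polynomial degree. They lie in $\mL(D)$ for an effective divisor $D$ of polynomial degree. The equation determines $Z$ recursively. By induction, the coefficient of $S^n$ in $Z^j$ lies in $\mL((2n-j)D)$.

(iii) Let $D$ be the sum of the pole divisors of $y_0,\dots,y_n$, and regard $z$ as a map $C\to\mathbb{P}^1$. If a relation exists, the kernel of the map $\mO^{n+1}\to z_*\mO(D)$ given by the $y_i$ is a line bundle $\mO(-m)$. It gives a relation whose coefficients are polynomials in $z$ of degree at most $m$. The image of the map has Euler characteristic $n+m$, so $n+m\leq\dim\mL(D)\leq\deg D+1$. Thus $m$ is polynomial, and the relation is found by solving a linear system over $k$.
\end{proof}

\begin{lemma}\label{LEM: cond}
For any frame over $k$, all the $A_j$ and $\cond_j$ can be computed at polynomial cost. The order of $G$ is polynomial.
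\end{lemma}

\begin{proof}
The elements of $E_i$ are less than $d_i$. So Lemma \ref{LEM: basic}(ii), applied to the $n_e(f)$, and then Lemma \ref{LEM: basic}(i), give the $E_i$ and the offsets. Express both sides of the relations \eqref{EQ: relations} for $\phi$ in the basis $n_e(f)$. The coefficients of the monomials in $\phi$ are polynomials of degree $O(g)$ in the offsets, and a linear system gives the $u_j$. Hence all the $u_j$ and $h_j$ have height at most some polynomial $B$. If $z$ is the first nonconstant $u_j$, then $|G|\leq[F:k(z)]\leq B$.

Adjoin to $k(z)$ the remaining $u_j$, and then the $h_j$, one at a time. Each field in the tower has a basis over $k(z)$ formed by the monomials in the adjoined elements, each exponent being less than the degree of the corresponding step. These degrees have product at most $B$. So the basis has at most $B$ members, each of height at most $B^2$.

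For the next element $y$, use Lemma \ref{LEM: basic}(iii) to find the least $n$ such that $y^n$ is a combination of the $by^m$, with $m<n$ and $b$ in the current basis. This gives the minimal polynomial of $y$, with its coefficients written in that basis. Finally, the value of $\ell$ on an element is its value on the coordinate at $b=1$, which lies in $k(z)$.
\end{proof}

Root extraction is avoided by dynamic evaluation \cite{D5}, in the following form.

\begin{lemma}\label{LEM: dynamic}
Consider a procedure over $\kb$ whose input is a $\kb$-point of a given $k$-algebra of dimension at most $n$. Its steps are operations and choices of a root of a monic polynomial. Suppose that every run has at most $n$ steps, and that the degrees of the polynomials used in it have product at most $n$. Then all the runs can be followed with $n^{O(1)}$ operations in $k$.
\end{lemma}

\begin{proof}
Compute in a finite $k$-algebra $K$, whose $\kb$-points represent runs. To choose a root of $q$, pass to $K[X]/(q)$. To test whether $a=0$, branch into $K/(a)$ and $K[1/a]$, and discard zero algebras. These two algebras are found by linear algebra, and their dimensions add up to at most $\dim K$. Divide the dimension on each branch by the product of the degrees used on it so far. The sum of these quotients never increases, so the total dimension stays at most $n^2$.
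\end{proof}

\begin{theorem}\label{TH: complexity}
Polynomially many operations in $k$ suffice to:
\begin{enumerate}
\item[(i)] compute $\TW(C,P,v)$;
\item[(ii)] decide whether two pointed curves are isomorphic over $\kb$;
\item[(iii)] for $g\geq2$, decide whether two curves are isomorphic over $\kb$ when the marked points are ignored.
\end{enumerate}
If $k=\F_q$, both questions can also be decided for isomorphism over $k$, in deterministic time polynomial in $g$ and $\log q$.
\end{theorem}

\begin{proof}
(i) The existence proof of Theorem \ref{TH: existence} has $M=O(g^2)$ steps. Each has polynomial cost by Lemma \ref{LEM: cond}, apart from the choice of a root, and the degrees have product $|G|$. So Lemma \ref{LEM: dynamic} applies. The polynomials are separable, so the algebras that occur are \'etale. Each computed structure constant takes the same value in $k$ at all points of such an algebra, and is therefore a scalar. By Lemmas \ref{LEM: offsets}(ii) and \ref{LEM: additive}(iii), every Tschirnhaus frame results from some run.

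(ii) Suppose the semigroups agree, and let $a_j,a_j'$ be the constants of the two normal forms. By Theorem \ref{TH: main}, the isomorphisms are the maps $f'^{-1}\circ\rho_\lambda\circ f$, where $f,f'$ are Tschirnhaus frames and $\lambda$ is a root of the greatest common divisor of the polynomials $a_jX^{w_j}-a_j'$. This divisor is nonzero and does not vanish at 0, because neither list of constants is zero.

(iii) We first find a finite set containing the Weierstrass points. The $n_e(f)$ with $e\in\Gamma_0$ are a basis of $R$ over $k[x]$, and they split $x_*\mO_C$ as $\bigoplus\mO(-\lceil e/d_1\rceil)$. Let $n_e^*$ be the dual basis for the trace of $F/k(x)$. By duality, the forms $x^mn_e^*\,dx$ with $0\leq m\leq\lceil e/d_1\rceil-2$ are a basis $y_1dx,\dots,y_gdx$ of the regular differentials.

Let $\varepsilon_1<\dots<\varepsilon_g\leq2g-2$ be the orders at $\eta$ in the $F$-span of the $y_i\otimes1$. Let $w$ be the determinant of the coefficients of the $s^{\varepsilon_j}$ in the $y_i\otimes1$. By \cite[\S1]{StV}, the divisor
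\[\dv(w)+(g+\varepsilon_1+\dots+\varepsilon_g)\dv(dx)\]
is effective and depends only on $C$. It has positive degree, and its points are the Weierstrass points. Let $z\in R$ be the product of a numerator of $w$ and the discriminant of the basis $n_e(f)$. Every Weierstrass point other than $P$ is a point of $R/(z)$. By Lemma \ref{LEM: basic}, we can compute $z$ at polynomial cost. The algebra $R/(z)$ has as a basis the $\deg z$ monomials $n_e(f)$ with $e\notin\deg z+\Gamma$.

Next, let $Q\neq P$ be a point over $\kb$, with ideal $\mathfrak m$, and put $y=x-x(Q)$. Then
\[\mL(nQ)=y^{-n}\,\{b\in\mL(nd_1P):b\,\mathfrak m^n\subset y^nR_{\kb}\},\]
which is computed by linear algebra in $R_{\kb}/(y^n)$. These spaces, for polynomially bounded $n$, give the semigroup at $Q$ and functions $f_i$ whose pole orders $d_i$ are its generators. Fix a quotient $t$ of monomials in them with a simple zero at $Q$, and divide $f_i$ by the value of $f_it^{d_i}$ at $Q$. This gives a frame at $Q$, and linear algebra gives its structure constants.

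Every isomorphism carries Weierstrass points to Weierstrass points. So we obtain all isomorphisms by applying (ii) to all pairs of points from the two finite sets. Lemma \ref{LEM: dynamic} does this at polynomial cost, starting from the tensor product of the two algebras $k\times R/(z)$.

Finally let $k=\F_q$. Each isomorphism $\psi$ over $\kb$ is produced by some run of the procedures above. The input coordinates of the second curve have height at most $3g$, so linear algebra expresses them as fractions in the frame $f'$. This gives their pullbacks by $\psi$. By Lemma \ref{LEM: basic}(iii), write each pullback as $\sum_{e\in\Gamma_0}b_e(x)n_e$ in the input frame of the first curve, with the $b_e$ in lowest terms and with monic denominators. Then $\psi$ is defined over $k$ if and only if all the coefficients $c$ of the $b_e$ satisfy $c^q=c$. Each such test takes $O(\log q)$ operations, and we include these tests in the procedure.
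\end{proof}

We close with a summary of the computation of the normal form. Roots are handled by Lemma \ref{LEM: dynamic}; if $G=1$, then $A_j=X$ for all $j$ and none are needed.

\medskip
\begin{algorithmic}
\REQUIRE{A W-curve over a field $k$, with coordinate frame $f$.}
\ENSURE{Its Tschirnhaus-Weierstrass form over $k$, and the order of $G$.}
\STATE Compute the generic frame $\phi$ and its structure constants $u_1,\dots,u_N$;
\FOR{$j=1,\dots,M$, with corresponding pair $(i,e)$}
  \STATE Compute the offsets $h_1,\dots,h_j$ of the current frame $f$;
  \STATE Compute the minimal polynomial $A_j(X)+\mu_j(0)$ of $h_j$ over $F_{j-1}$;
  \STATE Let $c$ be a root of $A_j(X)+\ell(\mu_j(0))$;
  \STATE Replace $f_i$ by $f_i+c\,n_e(f)$;
\ENDFOR
\STATE Return $a_1(f),\dots,a_N(f)$ and $\prod_j\deg A_j$.
\end{algorithmic}

\begin{thebibliography}{99}

\bibitem{DE} P. D\`ebes and M. Emsalem, \emph{On fields of moduli of curves}, J. Algebra \textbf{211} (1999), 42--56.

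\bibitem{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem{D5} J. Della Dora, C. Dicrescenzo and D. Duval, \emph{About a new method for computing in algebraic number fields}, EUROCAL '85, Lecture Notes in Comput. Sci. 204, Springer, 1985, 289--290.

\bibitem{DGLMS} J. Duque-Rosero, H. Goodson, E. Lorenzo Garc\'ia, B. Malmskog and R. Scheidler, \emph{On invariants of Artin-Schreier curves}, arXiv:2401.08843.

\bibitem{FO} M. Fels and P. J. Olver, \emph{Moving coframes II. Regularization and theoretical foundations}, Acta Appl. Math. \textbf{55} (1999), 127--208.

\bibitem{hess02} F. Hess, \emph{Computing Riemann-Roch spaces in algebraic function fields and related topics}, J. Symbolic Comput. \textbf{33} (2002), 425--445.

\bibitem{hess04} F. Hess, \emph{An algorithm for computing isomorphisms of algebraic function fields}, ANTS-VI, Lecture Notes in Comput. Sci. 3076, Springer, 2004, 263--271.

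\bibitem{KRV} I. A. Kogan, M. Ruddy and C. Vinzant, \emph{Differential signatures of algebraic curves}, arXiv:1812.11388.

\bibitem{Pi} H. Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem{Po} A. Polishchuk, \emph{Moduli of curves with nonspecial divisors and relative moduli of $A_\infty$-structures}, arXiv:1511.03797.

\bibitem{Ro} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem{SS} J. Schicho and D. Sevilla, \emph{Tschirnhaus-Weierstrass curves}, arXiv:0808.3038.

\bibitem{Se} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{SiV} J. Sijsling and J. Voight, \emph{On explicit descent of marked curves and maps}, arXiv:1504.02814.

\bibitem{Si} J. H. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Mathematics 106, Springer, 1986.

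\bibitem{StV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem{SuV} A. V. Sutherland and J. F. Voloch, \emph{Maps between curves and arithmetic obstructions}, Contemp. Math. \textbf{722} (2019); arXiv:1709.05734.

\end{thebibliography}

\end{document}
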